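# Limit shape and growth constant of longest $k$-monotone chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest subsets of a random planar sample whose $k$-th divided differences are nonnegative. For $k=1$ these are the longest increasing subsequences, and for $k=2$ the longest convex chains. We prove Ambrus's conjecture that, under the standard boundary conditions, the longest chains converge to the curve $y=x^k$ for every $k$. We then remove the boundary conditions and obtain a variational law of large numbers for every continuous density on the square. Finally, we show that the growth constant $\alpha_k$ satisfies $\alpha_k^{k+1}/k!\to\sqrt{2e^3/\pi}$. This value comes from the free energy of Dyson's circular orthogonal ensemble.

**MSC (2020):** 60D05, 60F15, 52A22, 60B20

## 1. Introduction

Ulam's problem asks for the largest number of points of a random planar sample that lie on the graph of an increasing function. For $n$ uniform points in a square, Hammersley [Ham72] showed that this number is asymptotic to a multiple of $\sqrt n$. Logan and Shepp [LS77] and Vershik and Kerov [VK77] identified the constant as $2$. Deuschel and Zeitouni [DZ95] described the limiting curves for general densities by a variational problem. The second-order analogue concerns convex chains. Ambrus and Bárány [AB09] proved that the longest ones have order $n^{1/3}$ points and converge to a parabola, and Bates and Sen [BS26] recently treated non-uniform samples.

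Both problems belong to a hierarchy considered by Eliáš and Matoušek [EM13] in their higher-order Erdős–Szekeres theorems. Fix $k\ge1$. A finite planar set with distinct abscissas is a *$k$-monotone chain*, or simply a *chain*, if all its $k$-th divided differences are nonnegative. We call a chain *anchored* if its abscissas lie in $(0,1)$ and it remains $k$-monotone after adding the nodes $0$ and $1$, each with multiplicity $k$ and with the derivatives of $x^k$ as data. Throughout, we write
$$\kappa:=1/(k+1).$$

Let $X_n$ consist of $n$ independent uniform points in $[0,1]^2$, and let $L_n$ be the largest size of an anchored chain in $X_n$. Ambrus [Amb20, Theorem 2.2] proved that
$$\lim_{n\to\infty}n^{-\kappa}\,\mathbb E L_n=\alpha_k\in(0,\infty).\tag{1.1}$$
He conjectured [Amb20, Conjecture 2.5] that the longest anchored chains converge in probability to $\Gamma_k:=\{(x,x^k):0\le x\le1\}$.

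Two features of the known cases $k=1,2$ disappear when $k\ge3$. First, the natural symmetries no longer make all boundary conditions equivalent, so a piece of a chain is not a rescaled instance of the original problem. Second, by an example of Rote, a chain need not lie on the graph of a $k$-monotone function, see [EM13, CMP15]. Our first result proves the conjecture, almost surely and for all nearly longest chains.

**Theorem 1.1.** *Let $k\ge1$. With probability one, every sequence of anchored chains $C_n\subseteq X_n$ with $n^{-\kappa}|C_n|\to\alpha_k$ converges to $\Gamma_k$ in the Hausdorff distance, and the abscissas of $C_n$ become uniformly distributed in $[0,1]$. In particular, this holds for the longest anchored chains.*

The boundary conditions are imposed in [Amb20] for technical reasons, as they allow chains to be concatenated. Our second result dispenses with them. Let $\mathcal F_k$ be the class of $C^k$ functions $f:E\to(0,1)$ whose $k$-th divided differences on $E$ are all nonnegative, where $E\subseteq(0,1)$ is any finite union of nondegenerate compact intervals. We allow disconnected domains because, for $k\ge3$, such functions need not extend across the gaps.

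**Theorem 1.2.** *Let $M_n$ be the largest size of a $k$-monotone chain among $n$ independent points with a continuous density $\rho$ on $[0,1]^2$. Then, almost surely,*
$$\lim_{n\to\infty}n^{-\kappa}M_n=\alpha_kV_k(\rho),\qquad V_k(\rho):=\sup_{f\in\mathcal F_k}\int_E\Big(\rho(x,f(x))\,\frac{f^{(k)}(x)}{k!}\Big)^{\kappa}dx<\infty .$$

It remains to understand the constant. Its value is known only for $k=1$, and the estimate for general $k$ in [Amb20, Proposition 2.3] is $\alpha_k\ge1/6$. For coordinatewise increasing chains in $[0,1]^d$, Bollobás and Winkler [BW88] showed that the corresponding constant tends to $e$ as $d\to\infty$. Our last result determines the asymptotics of $\alpha_k$, and even of its $(k+1)$-st power.

**Theorem 1.3.** *We have $\alpha_k^{k+1}\le e^2\,k!$ for every $k$, and*
$$\lim_{k\to\infty}\frac{\alpha_k^{k+1}}{k!}=\sqrt{\frac{2e^3}{\pi}}=3.57\ldots$$
*Equivalently, $e\,\alpha_k=k-\frac12\log k+\frac52+\log2+o(1)$.*

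Section 2 introduces an order on boundary conditions and transfers (1.1) to polynomial arcs. In Section 3 we show that a long chain is, at almost every location, enclosed by such an arc with negligible loss, and we deduce Theorems 1.1 and 1.2. Section 4 relates chains to a logarithmic gas and proves Theorem 1.3. Two auxiliary probabilistic estimates are deferred to the appendix.

## 2. Chains, flags and arcs

**2.1. Divided differences.** Let $\mathcal P$ be the space of polynomials of degree at most $k-1$, and let $\ell(P)$ be the coefficient of $x^{k-1}$ in $P$. We consider nondecreasing sequences of nodes $z_i$ carrying Hermite data, each node being repeated at most $k$ times. Such a sequence is *$k$-monotone* if the divided difference of any $k+1$ consecutive nodes is nonnegative. The standard identity
$$(z_{k+1}-z_0)[z_0,\dots,\widehat{z_j},\dots,z_{k+1}]=(z_j-z_0)[z_0,\dots,z_k]+(z_{k+1}-z_j)[z_1,\dots,z_{k+1}]$$
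shows that deleting nodes preserves $k$-monotonicity. For simple nodes we therefore recover the notion of a chain.

If $P_i\in\mathcal P$ interpolates the data at $z_{i-k+1},\dots,z_i$, Newton's formula gives
$$P_i-P_{i-1}=c_i\,\omega_i,\qquad \omega_i(x):=\prod_{j=1}^{k-1}(x-z_{i-j}),\qquad c_i=(z_i-z_{i-k})[z_{i-k},\dots,z_i].\tag{2.1}$$
Thus $k$-monotonicity means that all the *increments* $c_i=\ell(P_i)-\ell(P_{i-1})$ are nonnegative.

A *flag* is a pair $(s,P)\in\mathbb R\times\mathcal P$, regarded as the $k$-fold node $s$ with the data of $P$. For $s<t$, a *chain from $(s,P)$ to $(t,Q)$* is a finite set with distinct abscissas in $(s,t)$ that forms a $k$-monotone sequence together with the two flags. The increments of this sequence add up to $\ell(Q)-\ell(P)$.

We write $(s,P)\preceq(t,Q)$ if the empty set is such a chain. By (2.1), this means that $Q-P$ belongs to the cone
$$\mathcal K[s,t]:=\Big\{\sum_{j=0}^{k-1}a_j(x-s)^{k-1-j}(x-t)^j:\ a_j\ge0\Big\}.$$
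This cone contains every monic polynomial of degree $k-1$ with all roots in $[s,t]$, since each linear factor is a convex combination of $x-s$ and $x-t$. In particular, the cone increases with the interval.

**Lemma 2.1.**

(i) *The union of a chain from $(s,P)$ to $(t,Q)$ and a chain from $(t,Q)$ to $(t',Q')$ is a chain from $(s,P)$ to $(t',Q')$.*

(ii) *Let $C$ be a chain of at least $k$ points with abscissas in $(s,t)$. Let $P^-,P^+\in\mathcal P$ interpolate its first and last $k$ points. Then $C$ is a chain from $(s,P^-)$ to $(t,P^+)$.*

*Proof.* For (i), keep the $k$-fold node $t$ at first. Any $k+1$ consecutive nodes then belong to one of the two given sequences. Now delete that node. For (ii), every new consecutive divided difference involves only data of $P^-$, or only data of $P^+$, and so it vanishes. ∎

**2.2. Polynomial arcs.** For a function $f$, let $f_s\in\mathcal P$ denote its Taylor polynomial of order $k-1$ at $s$. An *arc* is a pair $(f,[s,t])$, where $f$ is a polynomial of degree $k$ with leading coefficient $b>0$. In this case $f_s=f-b(x-s)^k$, and
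$$f_t-f_s=b(t-s)\sum_{j=0}^{k-1}(x-s)^{k-1-j}(x-t)^j\in\operatorname{int}\mathcal K[s,t].\tag{2.2}$$
A chain *along* the arc is a chain from $(s,f_s)$ to $(t,f_t)$. The map
$$(x,y)\mapsto\Big(\frac{x-s}{t-s},\ \frac{y-f_s(x)}{b(t-s)^k}\Big)\tag{2.3}$$
has constant Jacobian and identifies these chains with anchored chains. A point of an anchored chain satisfies $0\le y\le x^{k-1}$, as one sees from the node tuples $(0,\dots,0,x)$ and $(0,\dots,0,x,1)$. Hence every chain along the arc lies in its *box*
$$\mathsf{Box}:=\{s\le x\le t,\ 0\le y-f_s(x)\le b(t-s)^k\},$$
which has area $b(t-s)^{k+1}$.

**Lemma 2.2.** *There is $\delta=\delta(k)>0$ with the following property. Let $f$ have degree $k$ and leading coefficient $b>0$, let $R>0$, and let $P\in\mathcal P$ satisfy $|P-f_t|\le\delta bR^k$ on $[t-R,t+R]$. Then*
$$(t-R,f_{t-R})\preceq(t,P)\preceq(t+R,f_{t+R}).$$

*Proof.* After subtracting $f_t$, translating, and dilating both coordinates, we may assume that $t=0$, $R=1$ and $f=x^k$. By (2.2), both relations then hold for all $P$ near $0$. ∎

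*Remark.* For $k=2$ the flags form the Heisenberg group, and $\preceq$ is essentially its causal order. The dilation argument above is the one used in [BRZ25, Section 4] to enclose balls in causal diamonds.

**2.3. The law of large numbers along arcs.** We use the following inequality of Boucheron, Lugosi and Massart [BLM00]. Let $Z$ be the largest size of a subset of finitely many independent points having a given property that passes to subsets. Then
$$\log\mathbb E e^{\lambda Z}\le(e^\lambda-1)\,\mathbb EZ\qquad\text{for all }\lambda\in\mathbb R.\tag{2.4}$$
With (1.1), this shows that $\mathbb P(|n^{-\kappa}L_n-\alpha_k|>\varepsilon)$ decays exponentially in $n^\kappa$ for each $\varepsilon>0$.

From now on, $X_n$ denotes one of two models.

- A sample of $n$ independent points with continuous density $\rho$ on $[0,1]^2$. We extend the function $\rho$ continuously to the plane by nearest-point projection onto the square.
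- A Poisson process of intensity $n$ in the plane. In this case we set $\rho\equiv1$.

**Proposition 2.3.** *Almost surely, for all arcs simultaneously, the largest size $Z_n$ of a chain in $X_n$ along the arc satisfies*
$$\limsup_n n^{-\kappa}Z_n\le\alpha_k\big(b\sup_{\mathsf{Box}}\rho\big)^\kappa(t-s),\qquad \liminf_n n^{-\kappa}Z_n\ge\alpha_k\big(b\inf_{\mathsf{Box}}\rho\big)^\kappa(t-s).$$
*For the lower bound in the first model, we require $\mathsf{Box}\subseteq(0,1)^2$.*

*Proof.* Fix an arc and $\varepsilon>0$. By thinning, outside an event of exponentially small probability, $X_n\cap\mathsf{Box}$ can be coupled to lie inside a uniform sample of the box of size $\lceil(1+\varepsilon)n|\mathsf{Box}|\sup_{\mathsf{Box}}\rho\rceil$. Under the stated requirement it can also be coupled to contain one of size $\lfloor(1-\varepsilon)n|\mathsf{Box}|\inf_{\mathsf{Box}}\rho\rfloor$. The map (2.3), the deviation bound above and the Borel–Cantelli lemma give the claim for all arcs with rational parameters.

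By (2.2) and Lemma 2.1(i), chains along an arbitrary arc are also chains along a slightly longer, nearby rational arc. Likewise, chains along a slightly shorter, nearby rational arc are chains along the given one. The continuity of $\rho$ completes the proof. ∎

## 3. The limit shape and the variational principle

We fix a realization for which Proposition 2.3 holds. The arguments below are then deterministic, and $n$ may run along any subsequence.

**3.1. Limits of long chains.** Consider chains $C_n\subseteq X_n$ of at least $k$ points, with abscissas $x_1<x_2<\cdots$ in $[0,1]$. We call the sequence *tame* if the interpolants of $k$ consecutive points stay in a bounded subset of $\mathcal P$. With the increments (2.1), define
$$\nu_n:=n^{-\kappa}\sum_i\delta_{x_i},\qquad \mu_n:=\sum_{i>k}c_i\,\delta_{x_i}.$$
For a tame sequence the masses of $\mu_n$ are bounded, so we pass to a subsequence with $\mu_n\to\mu$ weakly.

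Given an open interval $I$, let $C_n(I)$ be the part of $C_n$ above $I$. When it has at least $k$ points, let $P_n^-$ and $P_n^+$ interpolate its first and last $k$ points. We begin with a rough estimate that holds for every interval.

**Lemma 3.1.** *If $I=(s,t)$ has length $h$, then*
$$\limsup_n\nu_n(I)\le C\big(h^k\mu(\bar I)\big)^\kappa,$$
*where $C$ depends only on $k$ and $\sup\rho$.*

*Proof.* We may assume that the upper limit is positive. Pass to a subsequence realizing it, along which $P_n^\pm\to P^\pm$. Take $m>\mu(\bar I)$ and set
$$b=m/h,\qquad f=P^-+b(x-s)^k,\qquad R=Ah\quad(A\ge1).$$
On $[t-R,t+R]$, formulas (2.1) and (2.2) give
$$|P^+-f_t|\le|P^+-P^-|+|f_t-f_s|\le(k+1)\,m\,(2R)^{k-1}=\frac{(k+1)2^{k-1}}{A}\,bR^k .$$
Choose $A=A(k)$ so that this is at most $\frac12\delta bR^k$. Since also $P^-=f_s$, Lemmas 2.1 and 2.2 show that $C_n(I)$ is a chain along $(f,[s-R,t+R])$ for large $n$. Apply Proposition 2.3 and let $m\downarrow\mu(\bar I)$. ∎

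In particular, the masses of $\nu_n$ are bounded, and we may assume that $\nu_n\to\nu$ weakly. Summing Lemma 3.1 over the components of an open set $U$ and using Hölder's inequality, we obtain
$$\nu(U)\le C|U|^{k\kappa}\big(2\mu(\mathbb R)\big)^\kappa.$$
Thus $\nu$ is absolutely continuous.

Call $t$ *regular* if the distribution functions of $\mu$ and $\nu$ have finite derivatives $\mu'(t)$ and $\nu'(t)$ there, with $\nu'(t)>0$. Then $\nu$-almost every point is regular. By Lemma 3.1, $b(t):=\mu'(t)/k$ is positive at every regular point. At these points the loss in the previous enclosure can be made arbitrarily small.

**Proposition 3.2.** *Let $t$ be regular, let $b=b(t)$, and let $0<\varepsilon<1/4$. For all sufficiently small $h>0$, the following holds with $I=(t,t+h)$. Take any subsequence along which $P_n^-\to P^-$, and set $f=P^-+b(x-t)^k$. Then, for large $n$ in this subsequence:*

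(i) *the first and last $k$ abscissas of $C_n(I)$ lie within $\varepsilon h$ of $t$ and $t+h$, respectively;*

(ii) *the flags $(t,P_n^-)$ and $(t+h,P_n^+)$ both satisfy the hypothesis of Lemma 2.2 for $f$, with $R=\varepsilon h$.*

*Consequently, if $\mathsf{Box}$ is the box of $(f,[t-\varepsilon h,t+h+\varepsilon h])$, then*
$$\nu(I)\le\alpha_k\big(b\sup_{\mathsf{Box}}\rho\big)^\kappa(1+2\varepsilon)h.\tag{3.1}$$

*Proof.* Translate so that $t=0$. Fix an integer $p>1/\varepsilon$ and partition $I$ into consecutive intervals $I_1,\dots,I_p$ of length $h/p$. By differentiability at $0$, for $h$ small and then $n$ large, each $I_r$ contains at least $k$ abscissas of $C_n$, and
$$\mu_n(I_r)=\big(1+O(1/p)\big)\,kbh/p .$$
The implied constants in this proof depend only on $k$. This already gives (i).

By (2.1), $P_n^+-P_n^-=\sum c_i\omega_i$, where the sum runs over the points of $C_n(I)$ other than the first $k$. The omitted points lie above $I_1$. For a term of the sum with $x_i\in I_r$, every root of $\omega_i$ is within $2h/p$ of $rh/p$. Therefore, uniformly for $|x|\le2h$,
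$$\begin{aligned}P_n^+(x)-P_n^-(x)&=\sum_{r=1}^p\frac{kbh}{p}\Big(x-\frac{rh}p\Big)^{k-1}+O(bh^k/p)\\&=b\big(x^k-(x-h)^k\big)+O(bh^k/p)\\&=f_h(x)-f_0(x)+O(bh^k/p).\end{aligned}$$
Choose $p=p(k,\varepsilon)$ so that the error is at most $\frac12\delta b(\varepsilon h)^k$. Since $P_n^-\to f_0$, we obtain (ii).

By Lemmas 2.1 and 2.2, $C_n(I)$ is now a chain along $(f,[-\varepsilon h,h+\varepsilon h])$. Proposition 2.3 gives (3.1). ∎

Letting $h\to0$ and then $\varepsilon\to0$ in (3.1), and applying Jensen's inequality, we obtain the following.

**Corollary 3.3.** *If $\rho\equiv1$, then $\nu'\le\alpha_k(\mu'/k)^\kappa$ almost everywhere, and*
$$\nu(\mathbb R)\le\alpha_k\int_0^1(\mu'/k)^\kappa\,dx\le\alpha_k\big(\mu(\mathbb R)/k\big)^\kappa .$$

**3.2. Anchored chains.** The limit shape is determined by the equality case of this corollary.

*Proof of Theorem 1.1.* An anchored chain starts at the flag $(0,0)$. Its increments, including those that involve boundary nodes, add up to $k$. By (2.1) the sequence $(C_n)$ is tame, and $\mu_n(\mathbb R)\le k$.

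Every subsequential limit has $\nu(\mathbb R)=\alpha_k$, so equality holds throughout Corollary 3.3. Strict concavity of $v\mapsto v^\kappa$ forces $\mu'=k$ almost everywhere on $[0,1]$. Hence $\mu=k\,dx$ and $\nu=\alpha_k\,dx$ on $[0,1]$, and the whole sequences $\mu_n,\nu_n$ converge to these limits. This proves uniform distribution.

It also shows that the largest gap between consecutive nodes tends to zero, as does the sum of the increments not counted in $\mu_n$. By (2.1), uniformly over the points $(x_i,y_i)$ of $C_n$,
$$y_i=\sum_{j\le i}c_j\omega_j(x_i)=\int_{[0,x_i]}(x_i-v)^{k-1}\,d\mu_n(v)+o(1)=x_i^k+o(1).$$
Together with the vanishing of the gaps, this gives Hausdorff convergence. Finally, the longest anchored chains satisfy the hypothesis, since $n^{-\kappa}L_n\to\alpha_k$ almost surely. ∎

**3.3. Chains without boundary conditions.** Here tameness is not automatic. We obtain it from Lemma A.1, which prevents a long chain from concentrating in a thin vertical strip. We assume that our realization also satisfies that lemma.

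*Proof of Theorem 1.2.* We start with the lower bound. Let $f\in\mathcal F_k$. Letting nodes coalesce, we see that $(s,f_s)\preceq(t,f_t)$ for all $s<t$ in $E$.

Fix $\varepsilon>0$, cut $E$ into short intervals $[s,t]$, and retain those with $f^{(k)}(s)\ge\varepsilon$. On such an interval, of length $h$, let $g$ be the Taylor polynomial of degree $k$ of $f$ at $s$. Then $g_s=f_s$, and $g_t-f_t=o(h^k)$ on $[t-h,t+h]$, uniformly as the mesh tends to zero. By Lemmas 2.1 and 2.2, chains along $(g,[s,t-\varepsilon h])$ are chains from $(s,f_s)$ to $(t,f_t)$. They can therefore all be concatenated. Apply Proposition 2.3, refine the partition, and let $\varepsilon\to0$. This gives
$$\liminf_n n^{-\kappa}M_n\ge\alpha_kV_k(\rho).$$
In particular, $V_k(\rho)<\infty$ by Lemma A.1.

For the upper bound, take longest chains along a subsequence on which $n^{-\kappa}M_n$ tends to its upper limit $\Lambda$. Fix a small $\eta>0$ and put $q=\lceil\eta n^\kappa\rceil$. Among the first $kq$ points of each chain keep only every $q$-th one, and do the same among the last $kq$ points. Call the resulting chain $C_n$.

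By Lemma A.1, the first $k$ abscissas of $C_n$ stay uniformly separated, and so do the last $k$. The ordinates lie in $[0,1]$, so the first and last interpolants are bounded. The sum of the increments is then bounded, and (2.1) shows that $(C_n)$ is tame. Let $\mu,\nu$ be subsequential limits as in Section 3.1. We have $\nu(\mathbb R)=\Lambda-2k\eta$.

Fix $\varepsilon\in(0,1/4)$. Consider the intervals $[t,t+h]\subseteq(0,1)$ with $t$ regular and with $h$ so small that:

- Proposition 3.2 applies;
- $b(t)h\le2\mu([t,t+h])$;
- the box in (3.1) has diameter at most $\varepsilon$.

By tameness, the last condition can be ensured for all possible limits $P^-$ at once. By the Vitali covering theorem and the absolute continuity of $\nu$, finitely many disjoint such intervals $[t_j,t_j+h_j]$ carry all but $\varepsilon$ of the mass of $\nu$. List them from left to right. After passing to a common subsequence, Proposition 3.2 provides polynomials $f^j$ with leading coefficients $b_j$ and boxes $\mathsf{Box}_j$.

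Set $u_j=t_j+\varepsilon h_j$ and $v_j=t_j+h_j-\varepsilon h_j$, and let $P_{n,j}^\pm$ be the extreme interpolants in the $j$-th interval. For large $n$, each of the three terms in
$$f^{j+1}_{u_{j+1}}-f^j_{v_j}=\big(f^{j+1}_{u_{j+1}}-P^-_{n,j+1}\big)+\big(P^-_{n,j+1}-P^+_{n,j}\big)+\big(P^+_{n,j}-f^j_{v_j}\big)$$
belongs to $\mathcal K[v_j,u_{j+1}]$. For the outer terms this follows from Proposition 3.2(ii) and Lemma 2.2. For the middle term it follows from Proposition 3.2(i) and (2.1). By Lemma 2.1(i) and continuity, the function $F$ equal to $f^j$ on $[u_j,v_j]$ has nonnegative $k$-th divided differences on $E=\bigcup_j[u_j,v_j]$.

Each $\mathsf{Box}_j$ contains points of the sample, so $-\varepsilon\le F\le1+\varepsilon$. Hence $\tilde F=(F+2\varepsilon)/(1+4\varepsilon)$ belongs to $\mathcal F_k$, and $|\tilde F-F|\le2\varepsilon$. Let $\varpi$ be the modulus of continuity of $\rho^\kappa$. Summing (3.1), we find
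$$\nu(\mathbb R)-\varepsilon\le\alpha_k\frac{1+2\varepsilon}{1-2\varepsilon}\Big((1+4\varepsilon)^\kappa V_k(\rho)+\varpi(3\varepsilon)\sum_jb_j^\kappa h_j\Big).$$
The last sum is at most $\sum_j(1+b_j)h_j\le1+2\mu(\mathbb R)$. Letting $\varepsilon\to0$ and then $\eta\to0$ gives $\Lambda\le\alpha_kV_k(\rho)$. ∎

## 4. The growth constant and Dyson's circular ensemble

This section proves Theorem 1.3. Since $\alpha_1=2$, we assume $k\ge2$. We work with a Poisson process $\Pi$ of intensity $1/(k-1)!$. For an integer $T$, the map
$$(x,y)\mapsto\Big(\frac xT,\ \frac{y}{(k-1)!\,T^k}\Big)\tag{4.1}$$
turns $\Pi$ into a process of intensity $n=T^{k+1}$. It divides all increments by $(k-1)!\,T$.

By (2.1), the next point of a chain has ordinate $y_i=P_{i-1}(x_i)+c_i\omega_i(x_i)$. In the coordinates $(x_i,c_i)$, the intensity of $\Pi$ is therefore
$$w_i:=\frac{\omega_i(x_i)}{(k-1)!}=\prod_{j=1}^{k-1}\frac{x_i-x_{i-j}}{j}.$$
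Thus $\prod_iw_i$ is the weight of a logarithmic gas whose interaction extends over $k-1$ neighbors. Set
$$\phi(r):=r-1-\log r\ge0,\qquad \phi_{i,j}:=\phi\Big(\frac{x_j-x_i}{j-i}\Big)\quad(i<j),$$
so that
$$\log w_i=\sum_{j=1}^{k-1}\Big(\frac{x_i-x_{i-j}}j-1\Big)-\sum_{j=1}^{k-1}\phi_{i-j,i}.\tag{4.2}$$

**4.1. The gas on a circle.** Given gaps $g\in(0,\infty)^N$, let $x_0=0$ and $x_i=g_1+\dots+g_i$, and extend by $x_{i+N}=x_i+x_N$. Put $\Phi_j(g):=\sum_{i=0}^{N-1}\phi_{i,i+j}$. On the simplex $\Sigma_N:=\{x_N=N\}$, with the measure $dg_1\cdots dg_{N-1}$, define
$$\mathcal E(g):=\frac N2\log N-\sum_{1\le i<j\le N}\log\Big(2\sin\frac{\pi(x_j-x_i)}N\Big).$$
This energy vanishes when all gaps are equal. Dyson's integral [Dys62] (see [FW08] for proofs) gives
$$D_N(\beta):=\int_{\Sigma_N}e^{-\beta\mathcal E}=\frac{N^{N-1}}{(N-1)!}\,N^{-\beta N/2}\,\frac{\Gamma(1+\beta N/2)}{\Gamma(1+\beta/2)^N}.$$
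By Stirling's formula, uniformly for $\beta\in[1/2,1]$,
$$D_N(\beta)^{1/N}\to Z(\beta):=\frac{e\,(\beta/2e)^{\beta/2}}{\Gamma(1+\beta/2)},\qquad Z(1)=\sqrt{2e/\pi}.\tag{4.3}$$
The limit claimed in Theorem 1.3 is $eZ(1)$.

**Lemma 4.1.** *On $\Sigma_N$ we have*
$$\sum_{j=1}^{N-1}\Phi_j\le\mathcal E\le\sum_{j=1}^{N-1}(1+2j/N)\,\Phi_j .$$

*Proof.* Let $v_{ij}=(x_{i+j}-x_i)/N$, whose average over $i$ is $j/N$. Then
$$\mathcal E=\frac12\sum_{j=1}^{N-1}\sum_{i=0}^{N-1}\Big(\log\sin\frac{\pi j}N-\log\sin\pi v_{ij}\Big).$$
Write $-\log\sin\pi v=-\log v-\log(1-v)+\chi(v)$. On $(0,1)$ we have $\chi''(v)=\sum_{m\in\mathbb Z\setminus\{0,1\}}(v-m)^{-2}\in[0,4]$.

The first two terms contribute $\Phi_j$ and $\Phi_{N-j}$ to the inner sum. By Taylor's formula at $j/N$, the third contributes between $0$ and $2\sum_i(v_{ij}-j/N)^2$. Finally, the inequality $(r-1)^2\le2\max(r,1)\phi(r)$, applied with $r=Nv_{ij}/j\le N/j$, gives $(v_{ij}-j/N)^2\le2(j/N)\phi_{i,i+j}$. ∎

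**4.2. The upper bound.** We bound the expected number of long chains. To compare the gas on the line with the circular one, we cut it into blocks and close each block into a circle. The cost of closing becomes negligible after averaging over the positions and lengths of the blocks.

**Proposition 4.2.** *We have $\alpha_k^{k+1}\le e^2k!$ and $\limsup_k\alpha_k^{k+1}/k!\le eZ(1)$.*

*Proof.* Fix $a>0$. By (4.1) and Proposition 2.3, the longest chain in $\Pi$ along the arc $(ax^k/k,[0,T])$ has $(\alpha_k(a/k!)^\kappa+o(1))T$ points.

Consider a chain of exactly $T$ points along this arc, and put $x_i=0$ for $i\le0$. Its increments satisfy $c_1+\dots+c_T\le aT$. Moreover, $\sum_{i=1}^T(x_i-x_{i-j})/j\le T$ for every $j$. Hence (4.2) gives $\prod_{i=1}^Tw_i\le e^{-H}$, where
$$H:=\sum_{j=1}^{k-1}H_j,\qquad H_j:=\sum_{i=0}^{T-j}\phi_{i,i+j}.$$
The expected number of such chains is at most $\frac{(aT)^T}{T!}\int e^{-H}dg$, with the integral taken over all gaps $g\in(0,\infty)^T$. Whenever this tends to zero, we must have $\alpha_k^{k+1}\le k!/a$. Thus
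$$\frac{\alpha_k^{k+1}}{k!}\le e\,\limsup_{T\to\infty}\Big(\int e^{-H}dg\Big)^{1/T}.\tag{4.4}$$
The first claim follows from $H\ge H_1$ and $\int_0^\infty e^{-\phi}=e$.

For the second claim, define $G_N:=\sum_{j<N}(1+2j/N)\Phi_j$ on $(0,\infty)^N$. If $g=t\hat g$ with $\hat g\in\Sigma_N$, then $\Phi_j(g)=\Phi_j(\hat g)+N\phi(t)$. By Lemma 4.1,
$$\int e^{-\beta G_N}dg\le D_N(\beta)\int_0^\infty Nt^{N-1}e^{-\beta N(N-1)\phi(t)}\,dt\le\big(Z(\beta)+o(1)\big)^N,\tag{4.5}$$
uniformly for $\beta\in[1/2,1]$. The last step uses $\log t\le\varepsilon+C_\varepsilon\phi(t)$, valid for every $\varepsilon>0$.

Let $N\le k$, and let $r$ be a residue modulo $N$. Cut $(g_1,\dots,g_T)$ into the blocks $(g_{p+1},\dots,g_{p+N})$ with $p\equiv r$, leaving fewer than $2N$ gaps over. Let $W_{N,r}$ be the sum of $G_N$ over these blocks, plus the sum of $\phi(g_i)$ over the leftover gaps.

The terms of $W_{N,r}$ that do not wrap around a block add up to at most $\sum_{j<N}(1+2j/N)H_j$. A wrapping term has weight at most $3$ and involves the last $j$ and the first $j'$ gaps of a block, where $j+j'<N$. By convexity, its value of $\phi$ is at most
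$$\frac{j}{j+j'}\,\phi_{p+N-j,\,p+N}+\frac{j'}{j+j'}\,\phi_{p,\,p+j'}.$$
Summed over $j,j'$ and over all $p$, the wrapping terms contribute at most $6\sum_{j<N}j\log(N/j)H_j$. Since $2v+6v\log(1/v)\le8\sqrt v$ on $(0,1)$, we obtain
$$\frac1N\sum_rW_{N,r}\le\sum_{j<N}\Big(1+8\sqrt{j/N}\Big)H_j .$$

Now fix $J\ge16$, assume $k\ge4^{2J}$, and average also over $N=4^l$ with $J<l\le2J$. For each $j$, the sum of $\sqrt{j/4^l}$ over $4^l>j$ is at most $2$. The average of the $W_{N,r}$ is therefore at most $H/\beta$, where $\beta=(1+16/J)^{-1}$. By convexity, $e^{-H}$ is at most the average of the functions $e^{-\beta W_{N,r}}$. The integral of each of these factorizes over its blocks, so
$$\limsup_{T\to\infty}\Big(\int e^{-H}dg\Big)^{1/T}\le\max_{N=4^l,\ J<l\le2J}\Big(\int e^{-\beta G_N}dg\Big)^{1/N}.$$
By (4.5), the right side is at most $Z(1)+o(1)$ as $J\to\infty$. We conclude by (4.4). ∎

**4.3. The lower bound.** We build a chain one block at a time, with abscissas taken from typical configurations of the circular ensemble. A large expected number of continuations is not enough, because they might all depend on a few rare points. To exclude this, we arrange that the abscissas in every proper initial segment of a block lie, on average, to the right of their lattice positions.

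For $g\in\Sigma_N$, define $u(g)\in\mathbb R^N$ by
$$u_i=x_i-i-\frac1N\sum_{l=1}^N(x_l-l),$$
so that $\sum_iu_i=0$. Let $S_N\subseteq\Sigma_N$ be the set on which
$$\max_i|u_i|\le\log^2N,\qquad \min_ig_i\ge N^{-3},\qquad u_1+\dots+u_q\ge0\quad(1\le q\le N).$$

**Lemma 4.3.** *For large $N$, we have $\int_{S_N}e^{-\mathcal E}\ge D_N(1)/(2N)$.*

*Proof.* The density $e^{-\mathcal E}/D_N(1)$ describes the gaps of the circular orthogonal ensemble on a circle of length $N$, read from a uniformly chosen point. It is invariant under cyclic shifts.

By [CMN18, Corollary 1.3], the largest difference between the number of points in an arc and the length of that arc is $O(\log N)$ with probability tending to one. So the first condition holds with probability $1-o(1)$.

Conditionally on the other points, each point has density proportional to the modulus of a polynomial of degree $N-1$ on the circle. Every coefficient of this polynomial is bounded by its mean modulus, so its maximum modulus is at most $N$ times its mean modulus. The conditional density is thus at most $1$ per unit length. Hence the second condition fails with probability at most $2/N$.

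The first two conditions are invariant under cyclic shifts, and shifting $g$ shifts $u(g)$. As in the classical cycle lemma, starting just after a minimum of the partial sums gives a shift that satisfies the third condition. Therefore $S_N$ has probability at least $(1-o(1))/N$. ∎

From now on, asymptotic notation refers to $k\to\infty$, and
$$N:=\lfloor(\log k)^{1/7}\rfloor,\qquad B:=N^3,\qquad \tau:=(\log k)^{-2}.$$
Divide $\{1,\dots,B\}$ into $N^2$ consecutive *cells* of size $N$. Let $\mathcal X\subseteq\mathbb R^B$ consist of the vectors $x_i=i+u_i+s_i$ of the following form.

- On each cell, $u$ equals $u(g)$ for some $g\in S_N$ depending on the cell, except that $1/4$ is added throughout the first cell and subtracted throughout the last.
- On each cell, $s$ is a constant in $[0,\tau]$.

For $g\in S_N$ we have $u_1(g)\ge0\ge u_N(g)$. Hence every $x\in\mathcal X$ is an increasing sequence in $[1,B]$, with gaps at least $1/B$ inside cells and at least $1/2$ between cells. The partial sums $U_q=u_1+\dots+u_q$ satisfy
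$$U_0=U_B=0,\qquad \tfrac14\le U_q\le2N\log^2N\quad(0<q<B).\tag{4.6}$$

A *past* is a sequence $(x_i)_{i\le0}$ such that $(x_{i-rB}+rB)_{i=1}^B\in\mathcal X$ for every $r\ge1$.

**Lemma 4.4.** *Uniformly over all pasts,*
$$\int_{\mathcal X}\prod_{i=1}^Bw_i\,dx\ge\big(Z(1)-o(1)\big)^B,\qquad \sup_{x\in\mathcal X}\ \max_{0<q<B}\ \prod_{i=q+1}^Bw_i\le k^{-1/4}e^{o(B)}.$$

*Proof.* Extend $u$ and $s$ to the past, and extend $U$ by $U_i-U_{i-1}=u_i$. Then $U$ vanishes at multiples of $B$, and $|U|\le2N\log^2N$. For $0\le q<B$, the linear terms of (4.2), summed over $q<i\le B$, give
$$-U_q\sum_{j=1}^{k-1}\frac1j+\sum_{j=1}^{k-1}\frac{U_{q-j}-U_{B-j}}j+O(\tau B\log k).$$
After collecting equal indices in the second sum, the absolute values of its coefficients add up to $2\sum_{j\le B-q}1/j=O(\log B)$. The whole expression therefore equals
$$-U_q\sum_{j=1}^{k-1}\frac1j+o(B).\tag{4.7}$$
The second claim follows from (4.6) and $\phi\ge0$.

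For the first claim, take $q=0$, so that (4.7) is $o(B)$. It remains to bound the terms $\phi_{i-j,i}$ with $i$ in a given cell. By Lemma 4.1, those with both indices in the cell add up to at most the energy $\mathcal E(g)$ of that cell.

For each $j$ there are at most $\min(j,N)$ other terms. They satisfy $x_i-x_{i-j}\ge1/2$ and $|x_i-x_{i-j}-j|\le d:=3\log^2N$. Each is therefore $O(d)$ if $j<2d$, and at most $d^2/j^2$ otherwise. Their sum is $O(d^3+d^2\log N)=o(N)$. Thus
$$\prod_{i=1}^Bw_i\ge e^{-o(B)}\prod_{\text{cells}}e^{-\mathcal E(g)}.$$
On each cell, the change of variables from the abscissas to their $N-1$ successive differences and their mean has Jacobian one. By Lemma 4.3, the integral is at least $e^{-o(B)}\big(\tau D_N(1)/(2N)\big)^{N^2}$. Since $\log(1/\tau)=o(N)$, the claim follows from (4.3). ∎

Fix a constant $a>1/(eZ(1))$. Given a past and a polynomial $P_0\in\mathcal P$, call a set $\{(x_l,y_l)\}_{l=1}^B$ a *continuation* if $x\in\mathcal X$ and
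$$y_l=P_0(x_l)+\sum_{i=1}^Bc_i\,\omega_i(x_l),\qquad c_i\ge0,\quad \sum_ic_i\le aB.\tag{4.8}$$
Since $B<k$, we have $\omega_i(x_l)=0$ for $1\le l<i\le B$. Thus (4.8) is the triangular recursion (2.1). A continuation extends the chain formed by the last $k$ past abscissas on the graph of $P_0$.

**Proposition 4.5.** *For large $k$, every past and every $P_0$, the process $\Pi$ contains a continuation with probability at least $1-k^{-2}$.*

*Proof.* By Lemma 4.4, the expected number of continuations is
$$\mathfrak m=\frac{(aB)^B}{B!}\int_{\mathcal X}\prod_iw_i\,dx\ge\big(eaZ(1)-o(1)\big)^B\ge4\log k$$
for large $k$, because $B/\log\log k\to\infty$.

Next, fix $q$ points with $0<q<B$. We bound the expected number of ways to complete them to a continuation using $B-q$ points of $\Pi$. There are at most $2^B$ choices for their indices $i_1<\dots<i_q$, and the other abscissas range over a set of volume at most $B^B$. Fix these indices and all the abscissas, and put
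$$\Delta:=\det\big(\omega_i(x_{i_l})\big)_{i,l\le q}.$$

The polynomials $\omega_1,\dots,\omega_q$ have the common factor $\Omega(x)=\prod_{j=q-k+1}^{0}(x-x_j)$, and the quotients have degree $q-1$. Consequently, as a function of $\xi_1,\dots,\xi_q$, the determinant $\det(\omega_i(\xi_l))_{i,l\le q}$ is a constant multiple of
$$\prod_l\Omega(\xi_l)\prod_{l<l'}(\xi_{l'}-\xi_l).$$
At $\xi_l=x_l$ the matrix is triangular, with determinant $\prod_{i\le q}\omega_i(x_i)$. Now $\Omega$ is positive and increasing to the right of $x_0$, and $x_{i_l}\ge x_l$. Also, all distances between $x_1,\dots,x_B$ lie in $[1/B,B]$. It follows that
$$|\Delta|\ge B^{-B^2}\prod_{i\le q}\omega_i(x_i).$$

In particular, the $q$ prescribed ordinates determine $c_1,\dots,c_q$ as affine functions of $c_{q+1},\dots,c_B$. By the Schur complement formula, the map from $(c_{q+1},\dots,c_B)$ to the remaining ordinates has Jacobian
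$$\frac1{|\Delta|}\prod_{i\le B}\omega_i(x_i)\le B^{B^2}\prod_{i>q}\omega_i(x_i).$$
Taking the intensity of $\Pi$ into account and using Lemma 4.4, the expected number of completions is at most
$$2^BB^B(1+aB)^BB^{B^2}\sup_{\mathcal X}\prod_{i>q}w_i\le k^{-1/4}e^{O(B^2\log B)}.$$
Since $B^2\log B=o(\log k)$, this is at most $2^{-B}$ for large $k$. By Lemma A.2, the probability that there is no continuation is at most $e^{-\mathfrak m/2}\le k^{-2}$. ∎

We can now complete the proof of the last main result.

*Proof of Theorem 1.3.* In view of Proposition 4.2, it suffices to show that $\liminf_k\alpha_k^{k+1}/k!\ge1/a$ for every $a>1/(eZ(1))$.

Fix a large $k$, and start from any past with $P_0=0$. Examine the strips $rB<x\le(r+1)B$ for $r=0,1,2,\dots$ in turn. If $\Pi$ contains a continuation of the current chain in the strip, with abscissas translated by $rB$, append one. Otherwise append $B$ artificial points with abscissas in the translate of $\mathcal X$ and with zero increments. In either case the abscissas again form a past after translation.

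The restrictions of $\Pi$ to the strips are independent. By Proposition 4.5, each step fails with conditional probability at most $k^{-2}$. Almost surely, for all large multiples $T$ of $B$, at least $(1-2k^{-2})T$ of the first $T$ appended points therefore belong to $\Pi$.

By Lemma 2.1(ii) and deletion of nodes, these points form a chain from a fixed flag $(s,0)$ to a flag $(T+1,Q)$ with $\ell(Q)\le aT$. After the rescaling (4.1) we obtain a tame sequence with $\mu_n(\mathbb R)\le a/(k-1)!$. Corollary 3.3 gives
$$1-2k^{-2}\le\alpha_k\,(a/k!)^\kappa .$$
Raising this to the power $k+1$ and letting $k\to\infty$ proves the claim. The expansion of $\alpha_k$ follows from Stirling's formula. ∎

## Appendix

We prove here the two estimates that were postponed. The first was used in the proof of Theorem 1.2.

**Lemma A.1.** *Let $X_n$ be a sample with bounded density $\rho$ on $[0,1]^2$, and let $M_n(I)$ be the largest size of a chain in $X_n$ with abscissas in $I$. There is a constant $C$, depending only on $k$ and $\sup\rho$, such that almost surely*
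$$\limsup_n n^{-\kappa}M_n(I)\le C|I|^\kappa\qquad\text{for every interval }I.$$

*Proof.* Let $a_m$ be the expected largest size of a chain among $m$ uniform points in the square. We first show that $a_m=O(m^\kappa)$. Put $q=2k+1$, and fix $\theta>0$ with $1/\theta\in\mathbb N$ and $2q(2\theta)^\kappa\le1/2$. In a chain of size $M\ge q$, form $q$ consecutive groups of $\lfloor M/q\rfloor$ points.

If the abscissas of some group span at most $\theta$, that group lies in one of fewer than $1/\theta$ fixed vertical strips of width $2\theta$.

Otherwise, keep the middle group, the first point of each of the first $k$ groups, and the last point of each of the last $k$ groups. The first $k$ abscissas of this chain are $\theta$-separated, and so are the last $k$. Its extreme interpolants $P^\pm$ are therefore bounded in terms of $k$ and $\theta$. By Lemma 2.1, it is a chain from $(0,P^-)$ to $(1,P^+)$. By Lemma 2.2, it is then a chain along the fixed arc $(x^k,[-R,1+R])$, for $R=R(k,\theta)$ large enough. The longest chain along this arc has expected size $O(m^\kappa)$, by (1.1) and the coupling in Proposition 2.3.

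Inequality (2.4) with $\lambda=1$ bounds the expected maximum over the strips. We obtain
$$a_m\le q\big(1+Cm^\kappa+\log(1/\theta)+2\,\mathbb E\,a_{\mathrm{Bin}(m,2\theta)}\big).$$
Let $A_m=\max_{1\le j\le m}j^{-\kappa}a_j$. By Jensen's inequality, $\mathbb E\,a_{\mathrm{Bin}(j,2\theta)}\le A_m(2\theta j)^\kappa$ for $j\le m$. Hence $A_m\le C'+A_m/2$, and $A_m$ is bounded.

Outside an event of exponentially small probability, $X_n$ can be coupled to lie inside a uniform sample of size $\lceil2n\sup\rho\rceil$. Rescaling the strip above $I$ gives $\mathbb EM_n(I)\le C(n|I|)^\kappa+o(1)$. Now (2.4) and the Borel–Cantelli lemma prove the claim for rational intervals, and monotonicity extends it to all intervals. ∎

The second estimate is a form of Janson's inequality [Jan90] for Poisson processes. We include his argument in this setting.

**Lemma A.2.** *Let $\Pi$ be a Poisson process with diffuse intensity, and let $\mathcal A$ be a measurable family of $B$-point sets. Let $Y$ count the members of $\mathcal A$ contained in $\Pi$, and assume $\mathfrak m=\mathbb EY<\infty$. Suppose that for every fixed set of $q$ points, with $0<q<B$, the expected number of ways to complete it to a member of $\mathcal A$ by $B-q$ points of $\Pi$ is at most $2^{-B}$. Then $\mathbb P(Y=0)\le e^{-\mathfrak m/2}$.*

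*Proof.* For $A\in\mathcal A$, let $Y_A$ count the members of $\mathcal A$ that are contained in $\Pi\cup A$ and meet $A$. The hypothesis gives $\mathbb EY_A\le2$.

Let $\sigma$ be the intensity measure of the members of $\mathcal A$ contained in $\Pi$, which has mass $\mathfrak m$, and put $\psi(t)=\mathbb Ee^{-tY}$. We apply the Mecke formula, then the Harris–FKG inequality (see [LP17] for both), and then Jensen's inequality:
$$-\psi'(t)=\int\mathbb E\,e^{-t(Y+Y_A)}\,d\sigma(A)\ge\psi(t)\int\mathbb E\,e^{-tY_A}\,d\sigma(A)\ge\psi(t)\,\mathfrak m\,e^{-2t}.$$
Integrating $-\psi'/\psi$ over $(0,\infty)$ gives the result. ∎
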